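\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\op{o_{\mathrm p}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\nS{n_{\mathrm S}}
\newcommand\nSk{n_{\mathrm S,k}}
\newcommand\nIk{n_{\mathrm I,k}}
\newcommand\nRk{n_{\mathrm R,k}}
\newcommand\XI{X_{\mathrm I}}
\newcommand\XR{X_{\mathrm R}}
\newcommand\dI{d_{\mathrm I,*}}
\newcommand\dS{d_{\mathrm S,*}}
\newcommand\an{\alpha_n}
\newcommand\gl{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
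\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cZ{\mathcal Z}

\title[A short proof for the near-critical SIR epidemic]
{The near-critical SIR epidemic on a random graph with given degrees:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{SIR epidemic, configuration model, barely supercritical regime,
martingale}
\subjclass[2020]{05C80, 60G42, 92D30}

\begin{document}

\begin{abstract}
Janson, Luczak, Windridge and House found the final size of a barely
supercritical SIR epidemic on a random graph with given degrees. We give a
short proof of their theorem under the same assumptions. The proof follows
one discrete-time walk, and uses an exact formula for its drift together with
Doob's $L^2$ inequality. The three regimes of the theorem all come from the
positive root of one quadratic.

Optional stopping for the same walk gives their second theorem, on the
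probability of a large outbreak. A switching argument carries this over to
simple graphs, without the extra condition that they impose on the degrees of
immune vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

When an infection is only just able to sustain itself, chance may decide
whether the first cases lead to an outbreak, and even a large outbreak reaches
only a small fraction of the population. One would like to know how likely
such an outbreak is, and how many people it affects.

In the susceptible-infective-recovered (SIR) model on a graph, an infective
vertex passes the disease along each of its edges at a constant rate until it
recovers, and is immune from then on. The threshold is $\cR_0=1$, where
$\cR_0$ is the mean number of new cases caused by a typical early case. For a
homogeneously mixing population of size $n$, Martin-L\"of~\cite{ML98} found
the limit law of the final size when $\cR_0-1$ is of order $n^{-1/3}$. For a
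random graph with given degrees and $\cR_0$ bounded away from $1$, see Janson,
Luczak and Windridge~\cite{JLW} for a law of large numbers and
Ball~\cite{Ball} for central limit theorems.

Janson, Luczak, Windridge and House~\cite{JLWH} treated random graphs with
given degrees in the range $n^{-1/3}\ll\cR_0-1\ll1$. Let $\XI$ be the total
degree of the initial infectives. Their main theorem gives the asymptotic size
of a large outbreak, which has order $n(\cR_0-1)+(n\XI)^{1/2}$. Their second
theorem gives its probability, which passes from $0$ to $1$ when $\XI$ has
order $(\cR_0-1)^{-1}$. We reprove both results here.

The proof of the main theorem in~\cite{JLWH}, the only one known to us, runs
the epidemic in continuous time with a random time change, in the manner
of~\cite{JL,JLW}. It obtains the number of infective half-edges by subtracting
the susceptible and recovered half-edges from the total. The leading terms
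cancel, so all three counts are needed to second order. This takes Bernstein's
inequality on a grid of times, estimates for death processes, the
Burkholder--Davis--Gundy and Gronwall inequalities, and a bound on a Taylor
remainder. Initially immune vertices are handled by a separate reduction.

We count only those half-edges that will transmit the infection, and pair them
one at a time. Recoveries then play no part, and the cancellation is carried
out exactly, in the one-step drift \eqref{drift}. What remains is a
\emph{first-order} law of large numbers for the degrees of the infected
vertices (Lemma~\ref{l:degrees}), for which a truncation is enough. Immune
vertices need no attention, and the three regimes are separated only in the
last few lines. For the probability of an outbreak, the exponential martingale
of the classical ruin problem (see Wald~\cite{Wald}) replaces the comparison
walks and Brownian limits of~\cite{JLWH}.

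The tools are not new. That the final size does not depend on the timing of
infections goes back to Ludwig~\cite{Ludwig}. The colouring of half-edges that
defines our walk comes from~\cite{JLW} and \cite[Section~4]{JLWH}, where it is
used for the start of the epidemic; our point is that this walk can easily be
followed to the end. Exploration walks were developed by
Martin-L\"of~\cite{ML86}, Karp~\cite{Karp}, Molloy and Reed~\cite{MR} and
Aldous~\cite{Aldous}. We split the walk into a drift and a martingale as
Nachmias and Peres~\cite{NP} and Bollob\'as and Riordan~\cite{BR} do for the
giant component of $G(n,p)$. The closest arguments for given degrees are those
of Riordan~\cite{Riordan}, who assumes bounded degrees, and of Dhara, van der
Hofstad, van Leeuwaarden and Sen~\cite{DHLS}, who work inside the critical
window and use an analogue of Lemma~\ref{l:degrees}. Van der Hofstad, Janson
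and Luczak~\cite{HJL} extend the continuous-time method to barely
supercritical graphs with unbounded third moment. These last three papers
concern components rather than epidemics with recovery.

Section~\ref{s:model} describes the model and states the two theorems.
Section~\ref{s:size} contains the whole proof of the main one,
Theorem~\ref{t:size}. Section~\ref{s:takeoff} proves Theorem~\ref{t:takeoff}.

\section{Model, notation, assumptions and results}\label{s:model}

For each $n$, let $d_1,\dots,d_n$ be non-negative integers with even sum $N$.
Attach $d_v$ half-edges to vertex $v$ and match the $N$ half-edges uniformly
at random. The result is the \emph{configuration multigraph} $G^*$.
Conditioned on having no loops or multiple edges, it is the uniformly random
simple graph $G$ with these degrees.

Each vertex starts as susceptible, infective or recovered, and these states
are fixed before the graph is drawn. An infective vertex recovers at rate
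$\rho_n\ge0$. Until then it transmits at rate $\beta_n>0$ along each of its
edges, and a susceptible vertex receiving a transmission becomes infective.
Let $\cZ_k$ be the number of initially susceptible vertices of degree $k$ that
are eventually infected, and let $\cZ:=\sum_k\cZ_k$.

Write $\nSk$, $\nIk$ and $\nRk$ for the numbers of vertices of degree $k$ in
the three initial states, and put
\[
 \nS:=\sum_k\nSk,\qquad \XI:=\sum_kk\nIk,\qquad \XR:=\sum_kk\nRk .
\]
Let $\dS$ and $\dI$ be the largest degrees of initially susceptible and
initially infective vertices. With $\pi_n:=\beta_n/(\beta_n+\rho_n)$, the
basic reproductive ratio is $\cR_0:=\pi_n\sum_kk(k-1)\nSk/N$. As
in~\cite{JLWH}, distance from criticality is measured by
\begin{equation}\label{alpha}
 \an:=\frac1{\nS}\Bigl(\sum_kk(k-1)\nSk-\frac N{\pi_n}\Bigr)
 =\frac{N}{\pi_n\nS}(\cR_0-1).
\end{equation}

Limits are taken as $n\to\infty$, and $n$ is assumed large when necessary. We
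write $Y_n=\op(b_n)$ if $Y_n/b_n\pto0$, and $Y_n=\Op(b_n)$ if $Y_n/b_n$ is
tight. An event holds w.h.p.\ if its probability tends to $1$. An estimate
holds \emph{uniformly} over a range of indices if it holds for the largest
absolute error in that range.

The following conditions are those of~\cite{JLWH}.
\begin{enumerate}
\item[(D1)] There is a probability distribution $(p_k)_{k\ge0}$, with mean
 $\gl\in(0,\infty)$, such that $\nSk/\nS\to p_k$ for each $k$.
\item[(D2)] $\sup_n\sum_{k>K}k^3\nSk/\nS\to0$ as $K\to\infty$.
\item[(D3)] $\sum_vd_v^2=O(n)$.
\item[(D4)] $\an\to0$ and $\nS\an^3\to\infty$.
\item[(D5)] $\XI=o(n)$ and $\XI/(\nS\an^2)\to\nu\in[0,\infty]$. If $\nu>0$,
 then also $\dI=o(\XI)$.
\item[(D6)] $p_0+p_1+p_2<1$.
\item[(D7)] $\liminf\nS/n>0$.
\end{enumerate}
By (D1) and (D2), the first three moments of $(\nSk/\nS)_k$ converge to those
of $(p_k)$, which are finite. The constants
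\[
 \gl_2:=\sum_kk(k-1)p_k,\qquad \gl_3:=\sum_kk(k-1)(k-2)p_k
\]
are positive by (D6). Both $\nS$ and $N$ have order $n$, by (D1), (D3) and
(D7). Since $\an\to0$, \eqref{alpha} gives
\begin{equation}\label{crit}
 \pi_n\nS/N\to1/\gl_2 .
\end{equation}
In particular, $\pi_n$ is bounded away from $0$ and $\an\sim\gl_2(\cR_0-1)$.

We quote just one result on random graphs. By
Janson~\cite[Theorem~1.1]{Jsimple}, if $N\to\infty$ and $\sum_vd_v^2=O(N)$, as
is the case here, then
\begin{equation}\label{simple}
 \liminf\P(G^*\text{ is simple})>0 .
\end{equation}
As in~\cite{JLWH}, it is used only to pass from $G^*$ to $G$. It shows that
any w.h.p., $\op$ or $\Op$ statement about $G^*$ holds for $G$ as well.

\begin{theorem}[\cite{JLWH}]\label{t:size}
Under \textup{(D1)--(D7)}, the epidemic on either $G^*$ or $G$ satisfies the
following.
\begin{enumerate}
\item[\textup{(i)}] If $\nu=0$, then for some sequence $\eps_n\to0$, w.h.p.\
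 either
 \[
  \textup{(a)}\quad \frac{\cZ}{\nS\an}<\eps_n
  \qquad\text{or}\qquad
  \textup{(b)}\quad \Bigl|\frac{\cZ}{\nS\an}-\frac{2\gl}{\gl_3}\Bigr|<\eps_n .
 \]
\item[\textup{(ii)}] If $0<\nu<\infty$, then
 $\cZ/(\nS\an)\pto\gl\bigl(1+\sqrt{1+2\nu\gl_3}\bigr)/\gl_3$.
\item[\textup{(iii)}] If $\nu=\infty$, then
 $\cZ/(\nS\XI)^{1/2}\pto\gl\sqrt{2/\gl_3}$.
\end{enumerate}
In cases \textup{(i)(b)}, \textup{(ii)} and \textup{(iii)} we also have
\begin{equation}\label{profile}
 \sum_k\Bigl|\frac{\cZ_k}{\cZ}-\frac{kp_k}{\gl}\Bigr|\pto0 .
\end{equation}
\end{theorem}

In case (i)(b), \eqref{profile} means that for each $\eps>0$, the probability
that (b) holds and the sum exceeds $\eps$ tends to $0$. When $\nu=0$, let
$\cS$ denote the event (a), that the outbreak is small.

\begin{theorem}\label{t:takeoff}
Under \textup{(D1)--(D7)} with $\nu=0$, the epidemic on either $G^*$ or $G$
satisfies the following.
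\begin{enumerate}
\item[\textup{(i)}] If $\an\XI\to0$, then $\P(\cS)\to1$ and
 $\cZ=\op(\an^{-2})$.
\item[\textup{(ii)}] If $\an\XI\to\infty$, then $\P(\cS)\to0$.
\item[\textup{(iii)}] If $\an\XI$ is bounded away from $0$ and $\infty$, then
 $\P(\cS)$ is bounded away from $0$ and $1$, and
 $\cZ\mathbf 1_{\cS}=\Op(\an^{-2})$. If in addition $\dI=o(\XI)$, then
 \begin{equation}\label{takeoff}
  \P(\cS)=\exp\Bigl(-\frac{\gl_2+\gl+\XR/\nS}{\gl_2\gl_3}\,\an\XI\Bigr)+o(1).
 \end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{t:takeoff} is also due to~\cite{JLWH}, except that part (iii) for
$G$ is proved there under the further conditions $\sum_kk^2\nIk=o(n)$ and
$\sum_{k\ge1/\an}k^2\nRk=o(n)$. The first is automatic in (iii), since
$\XI^2=O(\an^{-2})=o(n)$. We do not need the second.
\end{remark}

\section{Proof of Theorem \ref{t:size}}\label{s:size}

By \eqref{simple}, it is enough to consider $G^*$.

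\subsection{Discrete-time epidemic on a random multigraph}

Give each vertex $v$ an $\Exp(\rho_n)$ infectious period $R_v$ (infinite if
$\rho_n=0$), and give each half-edge an $\Exp(\beta_n)$ delay. Take these
variables independent of each other and of the matching. Call a half-edge at
$v$ \emph{red} if its delay is less than $R_v$. Each half-edge is red with
probability $\pi_n$, and the colours at different vertices are independent.

We realise the epidemic by letting each vertex, once infective, transmit along
its red half-edges after the given delays. The vertices that are ever
infective thus form the smallest set that contains the initial infectives, and
contains every initially susceptible vertex joined to a red half-edge of one
of its members.

This set can be explored as follows. At the start, the initial infectives are
\emph{reached} and no half-edges are paired. A half-edge is \emph{active} if
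it is red, unpaired and attached to a reached vertex. In each step, take the
first active half-edge in some fixed order, and pair it with a \emph{partner}
drawn uniformly from the other unpaired half-edges. If the partner belongs to
an unreached susceptible vertex, that vertex becomes reached and we reveal its
colours.

Let $\cF_m$ be generated by the pairs and colours revealed after $m$ steps.
Let $Z_m$ be the number of active half-edges at that point, and let $J_m(k)$
be the number of initially susceptible vertices of degree $k$ that have been
reached. The exploration stops at $\tau:=\min\{m:Z_m=0\}$, and
$\cZ_k=J_\tau(k)$.

Suppose that $m<\tau$. There are $N-2m-1$ possible partners, and the increment
$\xi_m:=Z_{m+1}-Z_m$ depends on the choice as follows.
\begin{itemize}
\item For each $k$, there are $k(\nSk-J_m(k))$ partners at unreached
 susceptible vertices of degree $k$. These give $\xi_m=Y-1$, where $Y$ counts
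 the red half-edges among the other $k-1$ at that vertex.
\item There are $Z_m-1$ active partners. These give $\xi_m=-2$.
\item All other partners give $\xi_m=-1$.
\end{itemize}
By \eqref{alpha}, $\pi_n\sum_kk(k-1)\nSk=N+\pi_n\nS\an$. The drift
$\mu_m:=\E(\xi_m\mid\cF_m)$ is therefore
\begin{equation}\label{drift}
\begin{split}
 \mu_m&=\frac{\pi_n\sum_kk(k-1)(\nSk-J_m(k))-(Z_m-1)}{N-2m-1}-1\\
 &=\frac{\pi_n\nS\an+2m+2-\pi_n\sum_kk(k-1)J_m(k)-Z_m}{N-2m-1}.
\end{split}
\end{equation}

\subsection{Concentration of measure}

Define the quadratic $f_n$ and its positive root $a_n$ by
\begin{equation}\label{root}
 f_n(x):=\frac{\XI}{\nS}+\an x-\frac{\gl_3}2x^2,
 \qquad
 a_n:=\frac{\an+\sqrt{\an^2+2\gl_3\XI/\nS}}{\gl_3}.
\end{equation}
From this formula, (D4) and (D5),
\begin{equation}\label{scale}
 \an=O(a_n),\qquad \XI=O(na_n^2),\qquad a_n\to0,\qquad na_n^3\to\infty .
\end{equation}
Let $L:=\lceil2a_nN\rceil$ and $T:=\tau\wedge L$. Then $L=O(na_n)=o(n)$, so
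$N-2m-1\sim N$ uniformly for $m\le L$. In particular, $N-2m-1\ge N/2$ in this
range.

\begin{theorem}\label{t:conc}
Uniformly for $m<T$ and for $m\le T$, respectively,
\begin{align}
 \mu_m&=\frac{\pi_n\nS}{N}f_n'(m/N)+\op(a_n),\label{mu}\\
 Z_m&=\pi_n\nS f_n(m/N)+\op(na_n^2).\label{Z}
\end{align}
\end{theorem}

The only concentration estimate we need is this. Let $(V_m)$ be adapted, with
$\E((V_{m+1}-V_m)^2\mid\cF_m)\le C$ on $\{m<T\}$ for a constant $C$. Its
martingale part, stopped at $T$, has variance at most $CL$. By Doob's $L^2$
inequality and $na_n^3\to\infty$,
\begin{equation}\label{doob}
 \E\max_{m\le T}\Bigl|V_m-V_0-\sum_{j<m}\E(V_{j+1}-V_j\mid\cF_j)\Bigr|
 \le2\sqrt{CL}=o(na_n^2).
\end{equation}
We apply this first to $J_m(k)$ and then to $Z_m$.

\begin{lemma}\label{l:degrees}
Let $\Delta_k:=\max_{m\le T}|J_m(k)-kp_k\nS m/N|$. Then $\Delta_0=0$ and
$\sum_kk^2\E\Delta_k=o(na_n)$.
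\end{lemma}

\begin{proof}
A susceptible vertex of degree $0$ is never reached, so $\Delta_0=0$. For
$m<T$, the increment $J_{m+1}(k)-J_m(k)$ is $0$ or $1$, with conditional mean
\[
 \frac{k(\nSk-J_m(k))}{N-2m-1}.
\]
For fixed $k$, this mean is $kp_k\nS/N+o(1)$ uniformly, because
$J_m(k)\le L=o(n)$. Hence \eqref{doob} gives $\E\Delta_k=o(na_n)$ for each
fixed $k$.

For every $k$, the mean is at most $2k\nSk/N$, so $\E J_T(k)\le2Lk\nSk/N$.
Since $\Delta_k\le J_T(k)+kp_k\nS L/N$, we get
\[
 \sum_{k>K}k^2\E\Delta_k
 \le\frac{L\nS}{N}\sum_{k>K}k^3\Bigl(\frac{2\nSk}{\nS}+p_k\Bigr).
\]
Here $L\nS/N=O(na_n)$, and by (D2) the last sum tends to $0$ as $K\to\infty$,
uniformly in $n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conc}]
The initial infectives contribute independently to $Z_0$, each at most its
degree. Thus $\E Z_0=\pi_n\XI$ and $\Var Z_0\le\dI\XI\le\XI^2$. If $\nu=0$
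then $\XI=o(na_n^2)$, and otherwise $\dI=o(\XI)$. In both cases
$\Var Z_0=o(n^2a_n^4)$ by \eqref{scale}. Also, for $m<T$,
\[
 \E(\xi_m^2\mid\cF_m)\le4+\frac2N\sum_kk^3\nSk=O(1).
\]
So Chebyshev's inequality and \eqref{doob} give, uniformly for $m\le T$,
\begin{equation}\label{sum}
 Z_m=\pi_n\XI+\sum_{j<m}\mu_j+\op(na_n^2).
\end{equation}

Dropping the two negative terms in the last numerator of \eqref{drift} shows
that $\mu_j\le C'a_n$ for $j<T$, with $C'$ constant. By \eqref{sum}, uniformly
for $m\le T$,
\[
 0\le Z_m\le\XI+C'a_nL+\op(na_n^2)=\op(na_n).
\]
Next, $\sum_kk^2(k-1)p_k=\gl_3+2\gl_2$. Hence Lemma~\ref{l:degrees} and
\eqref{crit} give, again uniformly,
\begin{align*}
 \pi_n\sum_kk(k-1)J_m(k)&=\pi_n\nS(\gl_3+2\gl_2)\frac mN+\op(na_n)\\
 &=\pi_n\nS\gl_3\frac mN+2m+\op(na_n).
\end{align*}
The last numerator in \eqref{drift} is therefore
$\pi_n\nS(\an-\gl_3m/N)+\op(na_n)$. Since $\an-\gl_3m/N=f_n'(m/N)=O(a_n)$,
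this proves \eqref{mu}. To obtain \eqref{Z}, insert \eqref{mu} in \eqref{sum}
and use
\[
 \frac1N\sum_{j<m}f_n'(j/N)=f_n(m/N)-\frac{\XI}{\nS}+\frac{\gl_3m}{2N^2}.
 \qedhere
\]
\end{proof}

\subsection{Duration of the exploration}

Let $t_n:=\tau/(a_nN)$.

\begin{lemma}\label{l:duration}
W.h.p.\ $\tau<L$. Moreover, $t_n(1-t_n)\pto0$, and if $\nu>0$ then $t_n\pto1$.
\end{lemma}

\begin{proof}
Put $b_n:=2\XI/(\gl_3\nS a_n^2)\ge0$. Since $f_n(a_n)=0$,
\begin{equation}\label{factor}
 f_n(a_nu)=\tfrac12\gl_3a_n^2(1-u)(u+b_n).
\end{equation}
Taking $m=T$ in \eqref{Z} and $u=T/(a_nN)$, we obtain
\[
 (1-u)(u+b_n)=\frac{2Z_T}{\gl_3\pi_n\nS a_n^2}+\op(1).
\]
If $\tau\ge L$, then $u\ge2$ and the left side is at most $-2$, whereas
$Z_T\ge0$. So w.h.p.\ $\tau<L$, in which case $u=t_n$ and $Z_T=0$. Thus
$|1-t_n|(t_n+b_n)\pto0$, which implies $t_n(1-t_n)\pto0$. If $\nu>0$, then
$a_n^2=O(\XI/\nS)$ by \eqref{root}, so $b_n$ is bounded away from $0$ and
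$t_n\pto1$.
\end{proof}

\subsection{Final size}

\begin{proof}[Proof of Theorem \ref{t:size}]
Since $T=\tau$ w.h.p., Lemma~\ref{l:degrees} gives
\begin{equation}\label{final}
 \sum_k\Bigl|\frac{\cZ_k}{\nS a_n}-kp_kt_n\Bigr|\pto0,
 \qquad\text{and hence}\qquad
 \frac{\cZ}{\nS a_n}=\gl t_n+\op(1).
\end{equation}
By \eqref{root},
\[
 \frac{a_n}{\an}\to\frac{1+\sqrt{1+2\nu\gl_3}}{\gl_3}\quad\text{if }\nu<\infty,
 \qquad
 a_n\sim\Bigl(\frac{2\XI}{\gl_3\nS}\Bigr)^{1/2}\quad\text{if }\nu=\infty .
\]
Parts (ii) and (iii) now follow from $t_n\pto1$. If $\nu=0$, then
$t_n(1-t_n)\pto0$ shows that the distance from $\cZ/(\nS\an)$ to the set
$\{0,2\gl/\gl_3\}$ tends to $0$ in probability. This is (i), for any $\eps_n$
tending to $0$ slowly enough.

Finally, \eqref{final} implies $\sum_k|\cZ_k-\cZ kp_k/\gl|=\op(na_n)$. We have
$\cZ\ge\gl\nS a_n/2$ on the event (i)(b), and w.h.p.\ in cases (ii) and (iii).
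Dividing by $\cZ$ gives \eqref{profile}.
\end{proof}

\section{Proof of Theorem \ref{t:takeoff}}\label{s:takeoff}

Now $\nu=0$, so $a_n\sim2\an/\gl_3$. We keep the exploration of $G^*$ from
Section~\ref{s:size}. Call two events \emph{equivalent} if their symmetric
difference has probability $o(1)$. By Theorem~\ref{t:size}(i) and
\eqref{final},
\begin{equation}\label{small}
 \cS\text{ is equivalent to }\{\tau\le\delta a_nN\}
 \quad\text{for each fixed }\delta\in(0,1).
\end{equation}
Put $\theta_n:=(1+\pi_n)/(\pi_n\gl_3)$, which is bounded away from $0$ and
$\infty$. This value is chosen to make $\exp(-\theta_n\an Z_m)$ nearly a
martingale at the start of the exploration.

\begin{lemma}\label{l:ruin}
We have
\begin{equation}\label{ruin}
 \P(\cS)=\E e^{-\theta_n\an Z_0}+o(1).
\end{equation}
There is also a constant $c>0$ such that, for each fixed $A>0$,
\begin{equation}\label{tail}
 \P(\cS,\ \tau\ge A\an^{-2})\le\frac{1-\P(\cS)}{e^{cA}-1}+o(1).
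\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1/12]$ and let $\ell:=\lfloor\delta a_nN\rfloor$. Let
$\sigma$ be the first $m$ such that either $m=\tau\wedge\ell$ or
$|\gl_2\mu_m/\an-1|>3\delta$. This is a bounded stopping time. By \eqref{mu}
and \eqref{crit}, uniformly for $m<\tau\wedge\ell$,
\[
 \frac{\gl_2\mu_m}{\an}=1-\frac{\gl_3m}{\an N}+\op(1),
 \qquad 0\le\frac{\gl_3m}{\an N}\le2\delta+o(1).
\]
So $\sigma=\tau\wedge\ell$ w.h.p., and $\{\sigma=\tau\}$ is equivalent to
$\cS$ by \eqref{small}. If $\sigma=\tau$, then $Z_\sigma=0$. If
$\sigma=\ell<\tau$, then \eqref{Z} and \eqref{factor} show that, outside an
event of probability $o(1)$, $\an Z_\sigma$ is at least a positive constant
times $n\an^3$, which tends to infinity. Hence, for each fixed $s>0$,
\begin{equation}\label{end}
 \E e^{-s\theta_n\an Z_\sigma}=\P(\cS)+o(1).
\end{equation}

Consider a single step, with $m<\sigma$. The error terms from here to
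\eqref{step} have deterministic bounds that are uniform in $m$. For every $K$
we have $\sum_kk^3J_m(k)\le K^3\ell+\sum_{k>K}k^3\nSk$, so
$\sum_kk^3J_m(k)=o(n)$ by (D2). Consequently
$Z_m\le\XI+\sum_kkJ_m(k)=o(n)$. Two given half-edges at a vertex are both red
with probability
\[
 \frac{2\beta_n}{2\beta_n+\rho_n}\cdot\frac{\beta_n}{\beta_n+\rho_n}
 =\frac{2\pi_n^2}{1+\pi_n}.
\]
In the three cases listed before \eqref{drift}, $\xi_m(\xi_m+1)$ equals
$Y(Y-1)$, $2$ and $0$, respectively. Using \eqref{crit} and $\mu_m=O(\an)$, we
find
\begin{align*}
 \E(\xi_m^2\mid\cF_m)
 &=\frac{\frac{2\pi_n^2}{1+\pi_n}\sum_kk(k-1)(k-2)(\nSk-J_m(k))+2(Z_m-1)}
        {N-2m-1}-\mu_m\\
 &=\frac{2}{\gl_2\theta_n}+o(1).
\end{align*}
For $x\ge-1$ we have $|e^{-x}-1+x-x^2/2|\le x^2\min(1,|x|)$. Take
$x=s\theta_n\an\xi_m$, which is at least $-1$ for large $n$. The remainder has
conditional mean $o(\an^2)$ by (D2), since for every $K\ge2$,
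\[
 \E\bigl(\xi_m^2\min(1,s\theta_n\an|\xi_m|)\mid\cF_m\bigr)
 \le s\theta_n\an K^3+\frac2N\sum_{k>K}k^3\nSk .
\]
Therefore
\begin{equation}\label{step}
 \E\bigl(e^{-s\theta_n\an\xi_m}\mid\cF_m\bigr)
 =1+\frac{s\theta_n\an^2}{\gl_2}\Bigl(s-\frac{\gl_2\mu_m}{\an}+o(1)\Bigr).
\end{equation}

By the definition of $\sigma$, for large $n$ the process
$\exp(-s\theta_n\an Z_{m\wedge\sigma})$ is thus a submartingale if
$s=1+4\delta$, and a supermartingale if $s=1-4\delta$. Optional stopping and
\eqref{end} yield
\[
 \E e^{-(1+4\delta)\theta_n\an Z_0}-o(1)\le\P(\cS)
 \le\E e^{-(1-4\delta)\theta_n\an Z_0}+o(1).
\]
Since $\sup_{x\ge0}|e^{-sx}-e^{-x}|\to0$ as $s\to1$, letting $\delta\to0$
proves \eqref{ruin}.

Now take $\delta=1/12$ and $s=1/2$. The bracket in \eqref{step} is at most
$-1/4+o(1)$, so the right side of \eqref{step} is at most $e^{-c\an^2}$ for
some constant $c>0$. Hence
$\exp\bigl(c\an^2(m\wedge\sigma)-\frac12\theta_n\an Z_{m\wedge\sigma}\bigr)$
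is a positive supermartingale whose initial value is at most $1$. It follows
that
\[
 1\ge\E\bigl(e^{c\an^2\tau}\mathbf 1_{\{\sigma=\tau\}}\bigr)
 \ge\P(\sigma=\tau)+(e^{cA}-1)\P(\sigma=\tau\ge A\an^{-2}),
\]
which gives \eqref{tail}.
\end{proof}

The next bound covers the case where a few initial infectives carry most of
$\XI$, so that $Z_0$ need not be concentrated.

\begin{lemma}\label{l:start}
For some constant $c'>0$,
\[
 e^{-\theta_n\an\XI}\le\E e^{-\theta_n\an Z_0}\le\int_0^1e^{-c'\an\XI x}\,dx .
\]
\end{lemma}

\begin{proof}
The lower bound holds because $Z_0\le\XI$. For the upper bound we may assume
$\XI>0$. Given $R_v$, the half-edges at $v$ are red independently with
probability $q_v:=1-e^{-\beta_nR_v}$. For $0\le x<1$, Bernoulli's inequality
gives
\[
 \P(q_v>x)=(1-x)^{\rho_n/\beta_n}\ge(1-x)^{1/\pi_n}\ge1-x/\pi_n .
\]
So $q_v$ stochastically dominates $\pi_nU$, where $U$ is uniform on $[0,1]$.
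Let $w:=1-e^{-\theta_n\an}$. With products over the initial infectives,
Jensen's inequality gives
\[
 \E e^{-\theta_n\an Z_0}=\prod_v\E(1-wq_v)^{d_v}
 \le\prod_v\E e^{-w\pi_nd_vU}
 \le\prod_v\bigl(\E e^{-w\pi_n\XI U}\bigr)^{d_v/\XI}
 =\E e^{-w\pi_n\XI U}.
\]
Finally, $w\pi_n\ge c'\an$ for a suitable $c'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:takeoff} in the multigraph case]
By \eqref{ruin} and Lemma~\ref{l:start}, $\P(\cS)$ tends to $1$ in case (i),
tends to $0$ in case (ii), and stays away from $0$ and $1$ in case (iii).
Since $\cZ\le\tau$, the bounds on $\cZ$ follow from \eqref{tail}, with $A$
small in (i) and $A$ large in (iii).

If $\an\XI=O(1)$ and $\dI=o(\XI)$, then $\Var(\an Z_0)\le\an^2\dI\XI\to0$. So
$\an Z_0=\pi_n\an\XI+\op(1)$, and \eqref{ruin} becomes
\[
 \P(\cS)=\exp\bigl(-(1+\pi_n)\an\XI/\gl_3\bigr)+o(1).
\]
This is \eqref{takeoff}, because \eqref{crit} gives
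$\pi_n\gl_2=N/\nS+o(1)=\gl+\XR/\nS+o(1)$.
\end{proof}

For $G$, we show that the start of the exploration is asymptotically
independent of simplicity. Statements of this kind appear
in~\cite{Riordan,JLW}. Our proof uses the standard switching that forces a
given pair into a matching; see~\cite{AHH,Jswitch} for related uses.

\begin{proof}[Proof of Theorem \ref{t:takeoff} in the simple graph case]
By \eqref{simple}, it remains only to prove that
$\P(\cS\mid G^*\text{ is simple})=\P(\cS)+o(1)$ in case (iii). Let
$r:=\lceil n^{2/3}\rceil$. By (D4), $\an^{-2}=o(r)$ and $r=o(a_nN)$. So, by
\eqref{small} and \eqref{tail}, $\cS$ is equivalent to $\cE:=\{\tau\le r\}$,
and we may consider $\cE$ instead.

Run the exploration for $\tau\wedge r$ steps, which determines whether $\cE$
occurs, and let $\cP$ be the set of pairs formed. Take an \emph{independent}
uniform matching $M'$ of all the half-edges, and insert the pairs of $\cP$
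into it one at a time. To insert a pair $\{x,y\}$ that is not already present,
replace the current pairs $\{x,x'\}$ and $\{y,y'\}$ by $\{x,y\}$ and
$\{x',y'\}$. Call the final matching $M$.

An insertion keeps the pairs inserted earlier. Among matchings containing
those pairs, every matching that also contains $\{x,y\}$ has the same number
of preimages. So, by induction, given the exploration, $M$ is uniform among
the matchings containing $\cP$. We may thus take $M$ to be the matching that
defines $G^*$. Note that a pair of $M'$ survives in $M$ if neither of its
half-edges occurs in $\cP$.

The expected number of loops and pairs of parallel edges of $M'$ that meet an
initially infective vertex is at most
\[
 \XI^2\Bigl(\frac1{N-1}+\frac{\sum_vd_v^2}{(N-1)(N-3)}\Bigr)
 =O\Bigl(\frac1{n\an^2}\Bigr)=o(1).
\]
A half-edge at any other vertex $v$ occurs in $\cP$ only if it was drawn as a
partner, or if $v$ is initially susceptible and one of the half-edges of $v$
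was drawn as a partner. This has probability at most $r\dS/(N-2r)$, which is
$o(1)$ because (D2) implies $\dS^3=o(n)$.

If $M'$ is not simple, choose one loop or one pair of parallel edges in it, by
a rule depending only on $M'$. This involves at most four half-edges, chosen
independently of $\cP$. By the last paragraph, the probability that $M'$ is
not simple and one of these half-edges occurs in $\cP$ is $o(1)$. Hence
\[
 \P(M\text{ is simple and }M'\text{ is not})=o(1).
\]
Since $M$ and $M'$ have the same law, the probability that $M'$ is simple and
$M$ is not has the same value. Therefore
\[
 \P(\cE,\ M\text{ is simple})=\P(\cE,\ M'\text{ is simple})+o(1)
 =\P(\cE)\P(G^*\text{ is simple})+o(1).
\]
Dividing by $\P(G^*\text{ is simple})$ and using \eqref{simple} completes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous, Brownian excursions, critical random graphs and the multiplicative
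coalescent. \emph{Ann. Probab.} \textbf{25} (1997), 812--854.

\bibitem{AHH}
O.~Angel, R.~van der Hofstad and C.~Holmgren, Limit laws for self-loops and
multiple edges in the configuration model. arXiv:1603.07172.

\bibitem{Ball}
F.~Ball, Central limit theorems for SIR epidemics and percolation on
configuration model random graphs. arXiv:1812.03105.

\bibitem{BR}
B.~Bollob\'as and O.~Riordan, Asymptotic normality of the size of the giant
component via a random walk. \emph{J. Combin. Theory Ser. B} \textbf{102}
(2012), 53--61.

\bibitem{DHLS}
S.~Dhara, R.~van der Hofstad, J.~S.~H.~van Leeuwaarden and S.~Sen, Critical
window for the configuration model: finite third moment degrees.
\emph{Electron. J. Probab.} \textbf{22} (2017). arXiv:1605.02868.

\bibitem{HJL}
R.~van der Hofstad, S.~Janson and M.~Luczak, Component structure of the
configuration model: barely supercritical case. \emph{Random Structures
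Algorithms} \textbf{55} (2019), 3--55.

\bibitem{Jsimple}
S.~Janson, The probability that a random multigraph is simple.
\emph{Combin. Probab. Comput.} \textbf{18} (2009), 205--225.

\bibitem{Jswitch}
S.~Janson, Random graphs with given vertex degrees and switchings.
arXiv:1901.09744.

\bibitem{JL}
S.~Janson and M.~Luczak, A new approach to the giant component problem.
\emph{Random Structures Algorithms} \textbf{34} (2009), 197--216.

\bibitem{JLW}
S.~Janson, M.~Luczak and P.~Windridge, Law of large numbers for the SIR
epidemic on a random graph with given degrees. \emph{Random Structures
Algorithms} \textbf{45} (2014). arXiv:1308.5493.

\bibitem{JLWH}
S.~Janson, M.~Luczak, P.~Windridge and T.~House, Near-critical SIR epidemic on
a random graph with given degrees. \emph{J. Math. Biol.} \textbf{74} (2017),
843--886. arXiv:1501.05798. Our comparisons are with the version revised in
December 2015.

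\bibitem{Karp}
R.~M.~Karp, The transitive closure of a random digraph. \emph{Random
Structures Algorithms} \textbf{1} (1990), 73--93.

\bibitem{Ludwig}
D.~Ludwig, Final size distributions for epidemics. \emph{Math. Biosci.}
\textbf{23} (1975), 33--46.

\bibitem{ML86}
A.~Martin-L\"of, Symmetric sampling procedures, general epidemic processes and
their threshold limit theorems. \emph{J. Appl. Probab.} \textbf{23} (1986),
265--282.

\bibitem{ML98}
A.~Martin-L\"of, The final size of a nearly critical epidemic, and the first
passage time of a Wiener process to a parabolic barrier.
\emph{J. Appl. Probab.} \textbf{35} (1998), 671--682.

\bibitem{MR}
M.~Molloy and B.~Reed, A critical point for random graphs with a given degree
sequence. \emph{Random Structures Algorithms} \textbf{6} (1995), 161--180.

\bibitem{NP}
A.~Nachmias and Y.~Peres, Component sizes of the random graph outside the
scaling window. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{3} (2007),
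133--142.

\bibitem{Riordan}
O.~Riordan, The phase transition in the configuration model.
\emph{Combin. Probab. Comput.} \textbf{21} (2012), 265--299.

\bibitem{Wald}
A.~Wald, On cumulative sums of random variables. \emph{Ann. Math. Statist.}
\textbf{15} (1944), 283--296.

\end{thebibliography}

\end{document}
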